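\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\D}{\mathbb D}

\begin{document}

\begin{center}
{\Large\sc Sharp types and the existence\\[1mm] of extremal models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Bagheri proved that a complete theory of affine continuous logic, in a language of any size,
has a metrically complete model all of whose tuples have extreme types.
We give a short elementary proof.
The model is read off from one type, the lexicographically greatest type in a set of Henkin variables.
A single inequality then shows that all its tuples are extreme, including those added by completion.
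The only model theory used is {\L}o\'s's theorem and the Tarski--Vaught test.
\end{abstract}
\bigskip

\section{Introduction}
Affine (or linear) logic is the part of continuous logic whose connectives are the affine functions.
Its type spaces are convex, and a model is called \emph{extremal} when it realizes only their extreme points.
The basic result on such models is Bagheri's omitting types theorem \cite[Th.~4.3]{Bagheri}:
every complete theory has one, whatever the cardinality of the language.
The aim of this note is to prove that theorem directly from the definitions.

Maximizing formulas produces extreme types easily.
The difficulty is that extremality must then be passed to every finite subtuple and to every metric limit.
In \cite{Bagheri}, saturated models and the affine compactness theorem are used to show
that restriction of variables sends faces to faces.
A transfinite Henkin construction follows, with four kinds of steps, which decide sentences,
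add witnesses, omit the non-extreme types one at a time, and supply limits for Cauchy sequences.
A modified Henkin method is also used in \cite{Elements}.
Ben Yaacov, Ibarluc\'ia and Tsankov \cite{BIT} obtained the theorem independently, within a general theory of
extreme types in which the restriction property is again a basic tool (see also \cite{Ibarlucia}).
Only \cite{Bagheri} is compared step by step here; the remarks on \cite{Elements,BIT} follow their authors' summaries.
One can also build the model by adjoining one extreme type over parameters at a time.
That route needs the restriction property, the transitivity of extremality \cite[Prop.~3.6]{Bagheri},
and a further argument for limits.

We replace these ingredients by an inequality.
A type $p$ will be called \emph{sharp} if each $|\phi-p(\phi)|$ is bounded above by formulas
$\psi$ with $p(\psi)$ arbitrarily small.
The lexicographically greatest type is sharp, by a covering argument.
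The bound $\psi$ is carried to subtuples and to their limits at once by the formula
$$\inf\big(\psi+\lambda\, d(\bar x,\bar z)\big),$$
where the infimum is over all variables other than $\bar z$.
So it suffices to choose one type, and no chain of theories or models is built.
The proof uses no faces, saturated models, types over parameters or cardinal arithmetic.
Nor does it use the affine compactness, Hahn--Banach or Krein--Milman theorems.

The separate ideas have earlier sources.
Sharpness is Bonsall's criterion for extreme states \cite{Bonsall}: in his terms, the kernel of $p$ is a perfect ideal.
Lexicographic maximization is a classical way of finding extreme points, and successive maximization
already occurs in Bagheri's construction.
Types of enumerations of whole models are used in \cite{BIT}.
The infimum above is modelled on McShane's extension formula \cite{McShane}.
What is offered as new is the proof obtained by combining them, and not any of the statements about extremal models.

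Section two fixes the notation and recalls two standard facts.
Section three contains the two propositions on sharp types, and the theorem is deduced in section four.
The last section, which is not needed for the theorem, applies the method to three further results of \cite{Bagheri}.

\section{Affine formulas and types}
Fix a Lipschitz language $L$ of any cardinality, as in \cite[\S2]{Bagheri}.
Structures are non-empty complete metric spaces of diameter at most $1$.
Formulas are built from real constants and atomic formulas by addition, multiplication by reals, $\sup$ and $\inf$.
On $n$-tuples we use the distance $d(\bar x,\bar z)=\sum_i d(x_i,z_i)$, which is itself a formula.
Each formula has a bound and a Lipschitz constant valid in all structures.
For a substructure $M$ of $N$, we write $M\preccurlyeq N$ if all formulas have the same values in $M$ and $N$ on tuples from $M$.

Let $T$ be a theory which has a model, and let $X$ be any set of variables.
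Inequalities involving formulas are meant to hold in all models of $T$, for all values of the variables.
Thus $|\phi|\leqslant\psi$ says that $\phi\leqslant\psi$ and $-\phi\leqslant\psi$; the function $|\phi|$ need not be a formula.
Let $\D_X$ be the vector space of formulas with free variables in $X$, taken up to equality in this sense.

The \emph{type} of $\bar c\in N^X$, where $N\vDash T$, is the map $\tp(\bar c):\phi\mapsto\phi^N(\bar c)$ on $\D_X$.
The set of all such maps, with the topology of pointwise convergence, is $S_X(T)$.
It is written $S_n(T)$ when $|X|=n$.
Every type $q$ is linear and positive with $q(1)=1$, so $|\phi|\leqslant\psi$ implies $|q(\phi)|\leqslant q(\psi)$.
A type $p$ is \emph{extreme} if $p=\frac12(q_1+q_2)$, with $q_1,q_2$ types, forces $q_1=q_2$.
A model of $T$ is \emph{extremal} if all its finite tuples have extreme types.
The same then holds for infinite tuples, since a formula has finitely many free variables.

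\begin{lemma}\label{compact}
$S_X(T)$ is compact.
\end{lemma}
\begin{proof}
It lies in a product of compact intervals.
By {\L}o\'s's theorem \cite[\S5]{BBHU}, the limit of types $\tp(\bar c_i)$ along an ultrafilter is the type of
$[\bar c_i]$ in the corresponding ultraproduct, which is a model of $T$. So it is closed in that product.
\end{proof}

\begin{lemma}[Tarski--Vaught test]\label{TV}
Let $A\subseteq N$. Suppose that every formula $\phi(y)$ with parameters in $A$ attains its supremum over $N$
at a point of $A$. Then the closure $M$ of $A$ is a structure and $M\preccurlyeq N$.
\end{lemma}
\begin{proof}
The formulas $-d(y,t)$, for closed terms $t$ over $A$, show that $A$ contains the constants and is closed under
the functions. By continuity so is $M$, and $M$ is complete.
Now use induction on formulas. The quantifier step reduces to the equality
$\sup_{b\in M}\phi^N(\bar a,b)=\sup_{b\in N}\phi^N(\bar a,b)$.
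It holds for $\bar a$ in $A$ by hypothesis, and for $\bar a$ in $M$ because both sides are Lipschitz in $\bar a$.
\end{proof}

\section{Sharp types}
We first show that sharp types exist, and then that their realizations generate only extreme tuples.

\begin{definition}
{\em A type $p\in S_X(T)$ is \emph{sharp} if for all $\phi\in\D_X$ and $\epsilon>0$ there is $\psi\in\D_X$ with
$$|\phi-p(\phi)|\leqslant\psi\qquad\mbox{and}\qquad p(\psi)<\epsilon.$$}
\end{definition}

\begin{proposition}\label{lex}
Let $\prec$ be a well-ordering of $\D_X$. There is $p\in S_X(T)$ such that, for all $q\in S_X(T)$ and $\phi\in\D_X$,
$$q(\eta)=p(\eta)\ \mbox{ for all }\eta\prec\phi\quad\Longrightarrow\quad q(\phi)\leqslant p(\phi).\eqno(*)$$
This type $p$ is sharp.
\end{proposition}
\begin{proof}
Recursively, let $K_\phi$ be the set of maximizers of $q\mapsto q(\phi)$ on $S_X(T)\cap\bigcap_{\eta\prec\phi}K_\eta$.
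These sets are compact, non-empty and decreasing, and a point $p$ of their intersection satisfies $(*)$.

Write $\phi^\circ=\phi-p(\phi)$. We verify sharpness at $\phi$ by induction along $\prec$. Fix $\epsilon>0$.
For $r>0$ and a finite set $F$ of predecessors of $\phi$, consider the open set of types $q$ with
$$|q(\phi^\circ)|+q(\phi^\circ)<\epsilon+r\sum_{\eta\in F}|q(\eta^\circ)|.$$
These sets cover $S_X(T)$. Indeed, if $q(\eta^\circ)\neq0$ for some $\eta\prec\phi$, take $F=\{\eta\}$ and $r$ large.
Otherwise $q(\phi^\circ)\leqslant0$ by $(*)$, and the left side is $0$.
The sets grow with $F$ and $r$, so by compactness one of them is all of $S_X(T)$. Fix its $F$ and $r$.
By induction there are formulas $\psi_\eta\geqslant|\eta^\circ|$ with $r\sum_{\eta\in F}p(\psi_\eta)<\epsilon$. Then
$$\psi=\epsilon+r\sum_{\eta\in F}\psi_\eta-\phi^\circ$$
satisfies $|\phi^\circ|\leqslant\psi$ and $p(\psi)<2\epsilon$.
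\end{proof}

\begin{proposition}\label{closure}
Let $\bar c\in N^X$ realize a sharp type $p$, where $N\vDash T$.
Then every finite tuple $\bar a$ from the closure of $\{c_x:x\in X\}$ has an extreme type.
\end{proposition}
\begin{proof}
Suppose $\tp(\bar a)=\frac12(q_1+q_2)$, these being types in variables $\bar z=(z_1,\dots,z_n)$ outside $X$.
Let $\phi(\bar z)$ be a formula with Lipschitz constant $\lambda$, and let $\epsilon>0$.
Choose $\bar x=(x_1,\dots,x_n)$ in $X$, repetitions allowed, with $\lambda\sum_i d(c_{x_i},a_i)<\epsilon$.
Put $s=p(\phi(\bar x))$ and take $\psi\in\D_X$ with $|\phi(\bar x)-s|\leqslant\psi$ and $p(\psi)<\epsilon$. Then
$$|\phi(\bar z)-s|\leqslant\psi+\lambda\,d(\bar x,\bar z).$$
Let $\bar u$ list the finitely many variables of $X$ which are free on the right side, and put
$$\theta(\bar z)=\inf_{\bar u}\big(\psi+\lambda\,d(\bar x,\bar z)\big).$$
Since $\phi(\bar z)$ does not depend on $\bar u$, we have $|\phi(\bar z)-s|\leqslant\theta(\bar z)$.
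Giving $\bar u$ its values in $\bar c$ shows that $\theta^N(\bar a)<2\epsilon$. Therefore
$$|q_1(\phi)-s|+|q_2(\phi)-s|\leqslant q_1(\theta)+q_2(\theta)=2\theta^N(\bar a)<4\epsilon.$$
So $|q_1(\phi)-q_2(\phi)|<4\epsilon$. As $\phi$ and $\epsilon$ were arbitrary, $q_1=q_2$.
\end{proof}

\section{Omitting all non-extreme types}
It remains to choose the variables and the well-ordering so that the type of Proposition \ref{lex} describes a model.
Completeness of the theory plays no role.

\begin{theorem}\label{main}
Every theory $T$ which has a model has a metrically complete model omitting all non-extreme types of $S_n(T)$, for all $n$.
\end{theorem}
\begin{proof}
Fix a variable $y$ and let $X_0=\emptyset$.
Form $X_{k+1}$ by adding to $X_k$ a new variable $x_\phi$ for each formula $\phi(y)$, not treated before,
whose other free variables lie in $X_k$. Let $X=\bigcup_kX_k$ and
$$h_\phi=\phi(x_\phi)-\sup_y\phi(y)\ \leqslant\ 0.$$
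Given $\epsilon>0$ and a model of $T$, we can assign values to the variables of $X_1,X_2,\dots$ in turn
so that every $h_\phi$ has value at least $-\epsilon$.
By Lemma \ref{compact}, some $q\in S_X(T)$ therefore vanishes on every $h_\phi$.

Well-order $\D_X$ so that the formulas $h_\phi$ form an initial segment, and let $p$ be the sharp type given by Proposition \ref{lex}.
By $(*)$ and induction along that segment,
$$0=q(h_\phi)\leqslant p(h_\phi)\leqslant0\qquad\mbox{for all }\phi.$$
Let $\bar c$ realize $p$ in $N\vDash T$, and let $M$ be the closure of $A=\{c_x:x\in X\}$ in $N$.
The equality $p(h_\phi)=0$ says that $\phi(y)$, with parameters from $\bar c$, attains its supremum at $c_{x_\phi}\in A$.
So $M\preccurlyeq N$ by Lemma \ref{TV}. Hence $M\vDash T$, and tuples of $M$ have the same types in $M$ as in $N$.
These types are extreme by Proposition \ref{closure}.
\end{proof}

\section{More extremal models}
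We now recover Propositions 4.5 and 4.6 of \cite{Bagheri} and the equivalence in its Proposition 5.1,
the last without assuming that $L$ is countable. Here some convexity theory is used.
Let $T$ be complete. By the affine compactness theorem, $S_X(T)$ consists of all positive linear functionals
on $\D_X$ taking the value $1$ at $1$ \cite[\S\S2--3]{Bagheri}, so it is convex.
A \emph{face} is a non-empty convex subset which contains $q_1$ and $q_2$ whenever it contains their midpoint.
The next lemma is Bonsall's \cite{Bonsall}; we include the usual argument.

\begin{lemma}\label{bonsall}
Every extreme type $p\in S_X(T)$ is sharp.
\end{lemma}
\begin{proof}
It suffices to treat $\phi$ with $p(\phi)=0$. The functional
$$\rho(\eta)=\inf\{p(\chi):\ \chi\in\D_X,\ \chi\geqslant0,\ \chi\geqslant\eta\}$$
is sublinear on $\D_X$. By the Hahn--Banach theorem there is a linear $\ell\leqslant\rho$ with $\ell(\phi)=\rho(\phi)$.
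For $\eta\geqslant0$ we have $\rho(-\eta)=0$ and $\rho(\eta)=p(\eta)$.
So $\ell$ and $p-\ell$ are positive, and hence are non-negative multiples of types.
As $p$ is extreme, $\ell$ is a multiple of $p$, which gives $\rho(\phi)=0$.
Given $\epsilon>0$, take $\chi\geqslant0$ with $\chi\geqslant\phi$ and $p(\chi)<\epsilon/2$.
Then $\psi=2\chi-\phi$ satisfies $|\phi|\leqslant\psi$ and $p(\psi)<\epsilon$.
\end{proof}

\begin{proposition}\label{face}
Every closed face $G$ of $S_Z(T)$ contains a type which is realized in an extremal model.
\end{proposition}
\begin{proof}
Construct $X$ as in Theorem \ref{main}, but starting with $X_0=Z$.
Let $H$ be the set of types in $S_X(T)$ which vanish on every $h_\phi$ and whose restriction to $Z$ lies in $G$.
It is non-empty by the same argument as before, starting from a realization of a member of $G$.
It is a closed face because $h_\phi\leqslant0$.
By the Krein--Milman theorem $H$ has an extreme point $p$, which is then extreme in $S_X(T)$ and hence sharp.
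Conclude by Lemma \ref{TV} and Proposition \ref{closure}.
\end{proof}

\begin{corollary}\label{realize}
Every extreme type is realized in an extremal model.
If some model of $T$ has infinitely many points at mutual distance $1$, then $T$ has arbitrarily large extremal models.
\end{corollary}
\begin{proof}
For the first claim let $G$ be a singleton.
For the second let $Z$ be large, and let $G$ consist of the types giving $d(z,z')$ the value $1$ for all distinct $z,z'\in Z$.
This closed set is non-empty by compactness, and it is a face because $d\leqslant1$.
\end{proof}

A class of structures is elementary in full continuous logic exactly when it is closed under isomorphisms,
ultraproducts and ultraroots \cite[\S5]{BBHU}. Let $E_n(T)$ be the set of extreme points of $S_n(T)$.

\begin{corollary}
The class of extremal models of $T$ is elementary in full continuous logic precisely when all the sets $E_n(T)$ are closed.
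\end{corollary}
\begin{proof}
The class is always closed under isomorphisms and ultraroots.
By {\L}o\'s's theorem and Corollary \ref{realize}, the $n$-types realized in ultraproducts of extremal models
are exactly the ultrafilter limits of members of $E_n(T)$, that is, the points of its closure.
So the class is closed under ultraproducts if and only if every $E_n(T)$ is closed.
\end{proof}

\end{document}
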